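\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\Hilb}{\mathrm{Hilb}}

\title{Flag Vertex Functions and Hilbert Schemes via Partial Fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Koroteev's theorem that the equivariant K-theory of the Hilbert schemes of points on $\C^2$ embeds into the K-theory of quasimaps to cotangent bundles of complete flag varieties, both at finite rank and in the stable limit. The substance of the theorem is that a vertex function specializes to a Macdonald polynomial. We derive this from one partial fraction expansion and one commutator, using only the defining properties of Macdonald polynomials.
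\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
K-theoretic counts of quasimaps to Nakajima varieties \cite{CKM,O} produce $q$-hypergeometric series called vertex functions. For the cotangent bundle $X_n$ of the variety of complete flags in $\C^n$, these series were computed in \cite{KPSZ}. They satisfy the trigonometric Ruijsenaars--Schneider (tRS) equations in the equivariant parameters \cite{KZ}. Koroteev \cite{K} used the tRS equations in the K\"ahler parameters to identify special values of a vertex function with Macdonald polynomials. These polynomials also represent torus-fixed points of Hilbert schemes \cite{Ha}, and he obtained in this way an embedding of one K-theory into the other. In \cite{K} the K\"ahler equations are approached through contour integrals, worked out for $T^*\mathbb{P}^1$, and through the Bethe Ansatz description of quantum K-theory.

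The same series occurs in the theory of symmetric functions. Noumi and Shiraishi \cite{NS} and Braverman, Finkelberg and Shiraishi \cite{BFS} identify its special values by matching them, term by term, with Macdonald's tableau formula \cite[VI, (7.13$'$)]{M}. The matching is short, but the tableau formula is the required identity in other notation. Its proof in \cite{M} goes through the evaluation symmetry, the duality exchanging the two parameters, and the Pieri rules of all degrees. Sun \cite{Su} proves it using quantum groups and double affine Hecke algebras. A second argument in \cite{NS} uses Jackson integral transformations and difference operators of infinite order. Mellin--Barnes analogues are treated in \cite{KK} for the Sutherland model, and in \cite{BDKK}, by means of Baxter operators, for the hyperbolic Ruijsenaars model.

\subsection{Goal of the Paper}
We prove the main theorem of \cite{K} (Theorem 3.3 there, Theorem \ref{Th:Main} below) without any of these tools. It provides isometric embeddings
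\[
\bigoplus_{l=0}^{k}K_{q,\hbar}(\Hilb^l(\C^2))\hookrightarrow \cH_n=K_{\mathsf T}(\mathbf{QM}(\mathbb{P}^1,X_n)),\qquad n>k,
\]
which send fixed point classes to specialized vertex functions and persist as $n\to\infty$. The proof has two inputs:
\begin{itemize}
\item the localization formula \eqref{eq:V}, which says what the vertex function is;
\item Macdonald's existence theorem, recalled in Section \ref{Sec:Ops}, which says what the polynomials $P_\lambda$ are.
\end{itemize}

\subsection{Motivation for the Proof}
The vertex function of $X_n$ is obtained from that of $X_{n-1}$ by summation against a kernel. It is well known that such a recursion gives the difference equation in the equivariant parameters \cite{HR,NS,KZ}. The identity needed for this is the value at $u=0$ of the partial fraction expansion of a rational function of $u$.

The equation in the K\"ahler parameters is the harder one. Our observation is that the \emph{same} expansion, read at $u=\infty$, has exactly the shape of a one-line relation between the Macdonald operators in $n$ and $n-1$ variables. Subtracting the two, we find that the error term of the harder equation solves a shifted form of the easier one. This determines the error up to a factor independent of the equivariant parameters. The factor is zero, because the vertex function attached to the empty partition is $1$. To our knowledge this deduction is new; the statements it proves are not.

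\subsection{Structure of the Paper}
Section \ref{Sec:Flag} contains the argument just described and identifies the specialized vertex function with $P_\lambda$. Section \ref{Sec:Hilb} deduces the embedding. Section \ref{Sec:N} is a short supplement on sheaves of higher rank.

\section{Flag Varieties and Macdonald Polynomials}\label{Sec:Flag}
Fix algebraically independent numbers $q,\hbar\in(0,1)$, and put $t=q/\hbar$ and $\F=\mathbb{Q}(q,\hbar)$. Since $\F$ is a field of rational functions in two variables, our conclusions also hold for indeterminate $q,\hbar$. Set
\begin{equation}\label{eq:omega}
\omega(u)=\prod_{m\ge0}\frac{1-q^{m+1}u}{1-\hbar q^m u},\qquad
[u]_d=\frac{\omega(q^du)}{\omega(u)}=\frac{(\hbar u;q)_d}{(qu;q)_d}\quad(d\in\Z).
\end{equation}
Thus $[u]_d$ is a rational function, equal to $1$ at $u=0$ and to $t^{-d}$ at $u=\infty$. For $d<0$ we have $\omega(q^d)=[1]_d=0$.

\subsection{Vertex Functions for $X_n$}
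Let $a_1,\dots,a_n$ be the framing weights and $z_1,\dots,z_{n-1}$ the K\"ahler parameters of $X_n$. Let $\mathbf q$ be the fixed flag $\{a_1\}\subset\{a_1,a_2\}\subset\cdots$. By localization (\cite{KPSZ}, \cite[Theorem 3.1]{KZ}), the vertex function at $\mathbf q$ is
\begin{equation}\label{eq:V}
V_n=\sum_{d}\ \prod_{i=1}^{n-1}(tz_i)^{d_{i,1}+\dots+d_{i,i}}\,
\frac{\prod_{j\le i,\;k\le i+1}[a_k/a_j]_{d_{i,j}-d_{i+1,k}}}
{\prod_{j,k\le i}[a_k/a_j]_{d_{i,j}-d_{i,k}}}\,.
\end{equation}
The sum runs over integer arrays $(d_{i,j})_{1\le j\le i\le n}$ with $d_{n,j}=0$ and $d_{i,j}\ge d_{i+1,j}$. The references allow a larger range, but each additional term contains a factor $[1]_d$ with $d<0$.

For $\lambda\in\C^n$ we write $|\lambda|=\sum\lambda_i$ and
\begin{equation}\label{eq:param}
a_i=q^{\lambda_i}\hbar^{1-i},\qquad z_i=\zeta_{i+1}/\zeta_i,\qquad
\sV_n(\lambda)=\zeta^\lambda V_n,
\end{equation}
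where $\zeta^\lambda=\prod\zeta_i^{\lambda_i}$ is a formal monomial. We call $\lambda$ \emph{generic} if no ratio $a_k/a_j$ with $j\ne k$ lies in $q^{\Z}\hbar^{\Z}$. All series in $z$ are formal, and rational functions of $\zeta$ are expanded in $z$.

\medskip
\noindent\textbf{Remark.}
For a partition $\lambda$, \eqref{eq:param} is the locus $a_i=aq^{\lambda_i}\hbar^{i-n}$ of \cite{K} with the indices reversed. Larger parts must accompany larger powers of $\hbar$, and the scale $a$ cancels in \eqref{eq:V}. We orient the $z_i$ so that the eigenvalues below involve $a_i$ rather than $a_i^{-1}$; compare \cite{Di}. The prefactor used in \cite{K} is a ratio of theta functions. It has the same $q$-shifts as $\zeta^\lambda$, and is a nonzero constant multiple of $\zeta^\lambda$ for $\lambda\in\Z^n$.

\subsection{Recursion in the Rank}
For $\mu\in\C^{n-1}$ put $s_j=q^{\mu_j}\hbar^{1-j}$, and define
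\begin{gather*}
K(\lambda,\mu)=t^{-|\mu|}\,\frac{\prod_{j<n,\;k\le n}\omega(a_k/s_j)}{\prod_{j,k<n}\omega(s_k/s_j)},\\
(\cK f)(\lambda)=\sum_{\mu}K(\lambda,\mu)\,\zeta_n^{|\lambda|-|\mu|}f(\mu).
\end{gather*}
Here $\lambda$ is generic and the sum is over the whole lattice $\mu_j=\lambda_j-d_j$, $d\in\Z^{n-1}$. The kernel is finite on this lattice and vanishes unless all $d_j\ge0$. We only apply $\cK$ to functions with $f(\mu)\in\zeta_1^m\zeta^\mu\,\C[[z_1,\dots,z_{n-2}]]$ for a fixed $m$. The term labelled by $d$ then carries the factor $\prod_j(\zeta_n/\zeta_j)^{d_j}$, so the sum converges formally. Finally, set
\[
F_n=G_n\sV_n,\qquad G_n(\lambda)=\prod_{j<k\le n}t^{-\lambda_j}\,\omega(a_k/a_j).
\]

\begin{lemma}\label{Lem:Rec}
We have $F_1=\zeta_1^{\lambda_1}$ and $F_n=\cK F_{n-1}$.
\end{lemma}

\begin{proof}
Applying $\cK$ repeatedly to $F_1$ gives a sum over chains $\mu^{(1)},\dots,\mu^{(n)}=\lambda$. Write $\mu^{(i)}_j=\lambda_j-d_{i,j}$. For $d=0$ we have $K(\mu^{(i+1)},\mu^{(i)})=\prod_{j\le i}t^{-\lambda_j}\omega(a_{i+1}/a_j)$, so this term is $G_n\zeta^\lambda$. By \eqref{eq:omega}, the ratio of the general term to this one is the summand of \eqref{eq:V}.
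\end{proof}

\begin{lemma}\label{Lem:Reg}
Each summand of \eqref{eq:V}, as a rational function of $a$, is regular at the points \eqref{eq:param} with $\lambda\in\Z^n$. Moreover $\sV_n(0)=1$.
\end{lemma}

\begin{proof}
Dividing Lemma \ref{Lem:Rec} by $G_n$ we get, term by term,
\begin{equation}\label{eq:branch}
\sV_n(\lambda)=\sum_{d\ge0}t^{\sum_j(n-j)d_j}\,
\frac{\prod_{j<n,\;k\le n}[a_k/a_j]_{d_j}}{\prod_{k<j<n}[a_k/a_j]_{d_j-d_k}}\;
\zeta_n^{|\lambda|-|\mu|}\,\sV_{n-1}(\mu).
\end{equation}
For integral $\lambda$ we have $a_k/a_j\in q^{\Z}\hbar^{j-k}$. Hence the denominators $(qa_k/a_j;q)_{d_j}$ of the upper brackets do not vanish. Every linear factor of a lower bracket is $1-q^m\hbar^r$ with $r>0$, which does not vanish either. At $\lambda=0$ the factor $[a_{j+1}/a_j]_{d_j}=[\hbar^{-1}]_{d_j}$ is zero for $d_j>0$, so only $d=0$ contributes. Both claims follow by induction on $n$.
\end{proof}

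\subsection{Difference Operators}\label{Sec:Ops}
Let $p_i$ be the shift $\zeta_i\mapsto q\zeta_i$. We normalize the first tRS (Macdonald) operator and its eigenvalue as
\[
D_n=\sum_{i=1}^nA^{(n)}_ip_i,\qquad
A^{(n)}_i=\prod_{j\le n,\;j\ne i}\frac{\zeta_i-\hbar^{-1}\zeta_j}{\zeta_i-\zeta_j},\qquad
E_n=a_1+\dots+a_n.
\]
Macdonald's existence theorem \cite[VI, \S4]{M} provides a basis $P_\lambda=P_\lambda(q,\hbar)$ of the ring of symmetric functions, orthogonal for the pairing \eqref{eq:Fock} below. If $\lambda$ has at most $n$ parts, the restriction of $P_\lambda$ to $\zeta_1,\dots,\zeta_n$ satisfies
\begin{equation}\label{eq:Mac}
P_\lambda=\zeta^\lambda\bigl(1+O(z)\bigr),\qquad D_nP_\lambda=E_n(\lambda)P_\lambda .
\end{equation}
The first relation is triangularity in the dominance order.

\begin{theorem}\label{Th:Eigen}
We have $D_n\sV_n=E_n\sV_n$. After $\zeta^\lambda$ is cancelled, this is an identity of rational functions of $a$ at each order in $z$.
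\end{theorem}

The proof uses the shifts $(S_if)(\lambda)=f(\lambda+\epsilon_i)$, where $\epsilon_i$ is the $i$th unit vector. They commute with the $p_j$. Put $B_i(\lambda)=\prod_{k\ne i}\frac{ta_i-a_k}{a_i-a_k}$ and
\[
H_n=\sum_{i=1}^n B_iS_i,\qquad H_n'=\sum_{i=1}^n a_iB_iS_i,\qquad
D_n'=\sum_{i=1}^n\zeta_iA_i^{(n)}p_i .
\]
The primed operators are the familiar commutators of Macdonald operators with the first power sum (see, for instance, \cite{La,SV}). Namely, with $x_1=\zeta_1+\dots+\zeta_n$, the definitions give $[H_n,E_n]=(q-1)H_n'$ and $[D_n,x_1]=(q-1)D_n'$. Therefore
\begin{equation}\label{eq:comm}
[H_n-x_1,\;E_n-D_n]=(q-1)(H_n'-D_n').
\end{equation}

\begin{lemma}\label{Lem:Key}
With the operators of rank $n-1$ acting in $\mu$ and $\zeta_1,\dots,\zeta_{n-1}$,
\begin{align}
H_n\cK-\cK H_{n-1}&=\zeta_n\,\cK,\label{eq:I}\\
H_n'\cK-\cK H_{n-1}'&=\zeta_n\bigl(E_n\cK-\hbar^{-1}\cK E_{n-1}\bigr),\label{eq:II}\\
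D_n'\cK-\cK D_{n-1}'&=\zeta_n\bigl(D_n\cK-\hbar^{-1}\cK D_{n-1}\bigr).\label{eq:III}
\end{align}
\end{lemma}

\begin{proof}
For $i<n$ we have $(\zeta_i-\zeta_n)A_i^{(n)}=(\zeta_i-\hbar^{-1}\zeta_n)A_i^{(n-1)}$. Hence $D_n'-\zeta_nD_n=D_{n-1}'-\hbar^{-1}\zeta_nD_{n-1}$. Since $D_{n-1}$ and $D'_{n-1}$ commute with $\cK$, this is \eqref{eq:III}.

For the other two identities let $\mu$ vary freely for the moment, and put $b_j=s_j/q$. From $\omega(qu)/\omega(u)=(1-\hbar u)/(1-qu)$ we find
\begin{align*}
\frac{K(\lambda+\epsilon_i,\mu)}{K(\lambda,\mu)}&=\prod_{j<n}\frac{a_i/t-b_j}{a_i-b_j},\\
\frac{K(\lambda,\mu-\epsilon_j)}{K(\lambda,\mu)}&=t\prod_{k\le n}\frac{b_j-a_k/t}{b_j-a_k}
\prod_{k\ne j}\frac{b_j-qb_k}{b_j-\hbar b_k}\cdot\frac{b_j/t-b_k}{b_j-b_k}.
\end{align*}
Multiply these by $B_i(\lambda)$ and by $B_j(\mu-\epsilon_j)=\prod_{k\ne j}\frac{t(b_j-\hbar b_k)}{b_j-qb_k}$ respectively. The results are
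\[
\alpha_i=\prod_{k\ne i}\frac{a_i-a_k/t}{a_i-a_k}\prod_{j<n}\frac{a_i-tb_j}{a_i-b_j},\qquad
\beta_j=t\prod_{k\le n}\frac{b_j-a_k/t}{b_j-a_k}\prod_{k\ne j}\frac{b_j-tb_k}{b_j-b_k}.
\]
They are the coefficients of the partial fraction expansion
\[
\prod_{k\le n}\frac{u-a_k/t}{u-a_k}\prod_{j<n}\frac{u-tb_j}{u-b_j}
=1+(1-t^{-1})\Bigl(\sum_i\frac{a_i\alpha_i}{u-a_i}-\sum_j\frac{b_j\beta_j}{u-b_j}\Bigr).
\]
Its value at $u=0$ and its coefficient of $u^{-1}$ at infinity give
\begin{equation}\label{eq:two}
\sum_i\alpha_i-\sum_j\beta_j=1,\qquad
\sum_ia_i\alpha_i-\sum_jb_j\beta_j=\sum_ia_i-\hbar^{-1}\sum_js_j .
\end{equation}
Multiply \eqref{eq:two} by $K(\lambda,\mu)$. Then $\alpha_i$ becomes $B_i(\lambda)K(\lambda+\epsilon_i,\mu)$ and $\beta_j$ becomes $B_j(\mu-\epsilon_j)K(\lambda,\mu-\epsilon_j)$. All terms are now finite on the lattice of summation, so the two identities hold there by continuity, even where $K(\lambda,\mu)=0$. They equate the coefficients of $\zeta_n^{|\lambda|-|\mu|+1}f(\mu)$ on the two sides of \eqref{eq:I} and \eqref{eq:II} applied to $f$.
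\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:Eigen}]
Clearly $H_1F_1=\zeta_1F_1$. By \eqref{eq:I} and induction, $H_nF_n=x_1F_n$ for all $n$. Let $U_n=(E_n-D_n)F_n$ be the error term. Applying \eqref{eq:comm} to $F_n$ gives
\begin{equation}\label{eq:err}
(H_n-x_1)U_n=(q-1)(H_n'-D_n')F_n .
\end{equation}
We show that $U_n=0$ by induction, the case $n=1$ being immediate.

Suppose $U_{n-1}=0$. Then $(H'_{n-1}-D'_{n-1})F_{n-1}=0$ by \eqref{eq:err}. Subtract \eqref{eq:III} from \eqref{eq:II} and apply the difference to $F_{n-1}$. The terms of rank $n-1$ drop out, leaving $(H_n'-D_n')F_n=\zeta_nU_n$. By \eqref{eq:err} again, $U_n$ is a solution of
\begin{equation}\label{eq:shift}
H_nf=(\zeta_1+\dots+\zeta_{n-1}+q\zeta_n)f .
\end{equation}
Another solution is $p_nF_n$, as we see by applying $p_n$ to $H_nF_n=x_1F_n$.

These two solutions are proportional. To see this, write $f=G_n\zeta^\lambda g$ and expand in $y_i=a_{i+1}/a_i$. Each bracket $[a_k/a_j]_d$ is regular and nonzero at $y=0$, so for both solutions
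\[
g=\sum_\gamma g_\gamma(z)\,a^\gamma\ \in\ a_1\,\C[[z]][[y]].
\]
The rational functions $B_i$ and $S_iG_n/G_n$ are regular at $y=0$, with values $t^{n-i}$ and $t^{i-n}$. Thus \eqref{eq:shift} takes the form
\[
\sum_i\zeta_i\bigl(1+O(y)\bigr)S_ig=(\zeta_1+\dots+\zeta_{n-1}+q\zeta_n)\,g .
\]
A nonzero term $g_\gamma a^\gamma$ of least total degree in $y$ must satisfy $\sum q^{\gamma_i}\zeta_i=\zeta_1+\dots+\zeta_{n-1}+q\zeta_n$, that is, $a^\gamma=a_n$. So a solution is determined by its coefficient of $a_n$. For $p_nF_n$ we have $g=\hbar^{n-1}a_n\,p_nV_n$, and this coefficient is $\hbar^{n-1}+O(z)$, a unit of $\C[[z]]$. Hence
\[
(E_n-D_n)\sV_n=\kappa(z)\,p_n\sV_n
\]
for a series $\kappa\in\C[[z]]$ which does not depend on $\lambda$.

After $\zeta^\lambda$ is cancelled, this is an identity of rational functions of $a$ at each order in $z$. By Lemma \ref{Lem:Reg} we may evaluate it at $\lambda=0$, where $\sV_n=1$. We obtain $\kappa=E_n(0)-D_n1$, which is zero by \eqref{eq:Mac} for $P_\emptyset=1$.
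\end{proof}

\subsection{Specialization to Macdonald Polynomials}
What remains is the standard uniqueness argument for formal eigenfunctions, as in \cite[\S2]{NS}.

\begin{proposition}\label{Prop:Trunc}
For every partition $\lambda$ with at most $n$ parts,
\[
\sV_n(\lambda)=P_\lambda(\zeta_1,\dots,\zeta_n;q,\hbar).
\]
\end{proposition}

\begin{proof}
By Lemma \ref{Lem:Reg}, Theorem \ref{Th:Eigen} and \eqref{eq:Mac}, both sides have the form $\zeta^\lambda(1+O(z))$ and are eigenfunctions of $D_n$ with eigenvalue $E_n(\lambda)$. Suppose their difference is nonzero, and let $\zeta^\nu$ be one of its monomials of least total degree in $z$. Then $\nu\in\Z^n$ and $\nu\ne\lambda$. Since $A_i^{(n)}=\hbar^{1-i}+O(z)$, the coefficient of $\zeta^\nu$ in the eigenvalue equation gives $\sum q^{\nu_i}\hbar^{1-i}=\sum q^{\lambda_i}\hbar^{1-i}$. This contradicts the algebraic independence of $q$ and $\hbar$.
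\end{proof}

\noindent\textbf{Example.}
For $X_2=T^*\mathbb{P}^1$ and $\lambda=(2,0)$, formula \eqref{eq:V} reads
\[
\sV_2(\lambda)=\zeta_1^2\sum_{d\ge0}\frac{(\hbar;q)_d\,(q^{-2};q)_d}{(q;q)_d\,(q^{-1}\hbar^{-1};q)_d}\,(tz_1)^d
=\zeta_1^2+\frac{(1+q)(1-\hbar)}{1-q\hbar}\,\zeta_1\zeta_2+\zeta_2^2 .
\]

\noindent\textbf{Remark.}
Termination of the series and its symmetry in $\zeta$ were not used; they are consequences. So is the tableau formula, since \eqref{eq:branch} has become Macdonald's branching rule. The higher tRS equations for $\sV_n$ follow as well: they hold for each $P_\lambda$ by \cite[VI, \S4]{M}, and the corresponding points $a$ are Zariski dense.

\section{Hilbert Schemes of Points}\label{Sec:Hilb}

\subsection{The Fock Space}
Let $\Lambda=\F[x_1,x_2,\dots]$ be the ring of symmetric functions, where $x_m$ is the $m$th power sum. It carries the positive definite Fock pairing
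\begin{equation}\label{eq:Fock}
\langle x_\mu,x_\nu\rangle=\delta_{\mu\nu}\prod_{r\ge1}r^{m_r}m_r!\ \prod_{i=1}^{\ell(\mu)}\frac{1-q^{\mu_i}}{1-\hbar^{\mu_i}},
\end{equation}
where $x_\mu=\prod x_{\mu_i}$ and $m_r$ is the number of parts of $\mu$ equal to $r$. Let $\rho_n$ be the restriction $x_m\mapsto\zeta_1^m+\dots+\zeta_n^m$ to symmetric polynomials in $n$ variables. It is bijective in degrees at most $n$. As in \cite[\S3]{K}, both sides of the embedding receive their inner products from $\Lambda$.

The localized group $K_{q,\hbar}(\Hilb^l(\C^2))$ has a basis of fixed point classes $[\lambda]$ with $|\lambda|=l$. The direct sum over $l$ is identified with $\Lambda$, together with its pairing, by $[\lambda]\mapsto P_\lambda$.

The space $\cH_n$ is understood to be localized and completed in the degree, with the $\zeta_i^{\pm1}$ adjoined. Each summand of \eqref{eq:V} is the contribution of one torus-fixed quasimap. For $\lambda\in\Z^n$, specialize this summand by Lemma \ref{Lem:Reg}, multiply it by $\zeta^\lambda$, and take it as the coefficient of the skyscraper sheaf of that quasimap. This is the specialized vertex class $\sV_{\mathbf q}(\lambda)\in\cH_n$. Its Euler characteristic $\chi$ is the series $\sV_n(\lambda)$.

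Two classes whose Euler characteristics are symmetric polynomials of degree at most $n$ are paired by lifting these polynomials through $\rho_n$ and applying \eqref{eq:Fock}. The stable limit $\cH_\infty$ consists of sequences of such classes, given for all large $n$, whose polynomials have bounded degree and are compatible under $\zeta_{n+1}=0$.

\subsection{The Embedding}

\begin{theorem}\label{Th:Main}
For $n>k$ the assignment $[\lambda]\mapsto\sV_{\mathbf q}(\lambda)$ is an isometric embedding
\[
\bigoplus_{l=0}^kK_{q,\hbar}(\Hilb^l(\C^2))\hookrightarrow\cH_n .
\]
As $n\to\infty$ these maps define an isometric embedding
\[
\bigoplus_{l=0}^\infty K_{q,\hbar}(\Hilb^l(\C^2))\hookrightarrow\cH_\infty .
\]
\end{theorem}

\begin{proof}
A partition of size at most $k$ has fewer than $n$ parts, so Proposition \ref{Prop:Trunc} gives $\chi(\sV_{\mathbf q}(\lambda))=\rho_n(P_\lambda)$. Thus our map followed by $\chi$ is the restriction of $\rho_n$ to degrees at most $k$. It follows that the map is injective and that
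\[
\langle\sV_{\mathbf q}(\lambda),\sV_{\mathbf q}(\nu)\rangle=\langle P_\lambda,P_\nu\rangle=\langle[\lambda],[\nu]\rangle .
\]
Since $\rho_{n+1}(P_\lambda)|_{\zeta_{n+1}=0}=\rho_n(P_\lambda)$, the classes $\sV_{\mathbf q}(\lambda)$ for $n>|\lambda|$ form an element of $\cH_\infty$. Any two vectors of the infinite direct sum lie in a finite partial sum, so the limiting map is again injective and isometric. In particular it extends to the Hilbert space completions.
\end{proof}

\noindent\textbf{Remark.}
Although the proof does not need it, the pairing on the left can be described geometrically. Give the coordinate functions on $\C^2$ the weights $q,\hbar^{-1}$. A box of $\lambda$ with arm $\mathsf a$ and leg $\mathsf l$ contributes the cotangent weights $q^{\mathsf a+1}\hbar^{\mathsf l}$ and $q^{-\mathsf a}\hbar^{-\mathsf l-1}$ \cite[Ch.~5]{N}. The tautological bundle $\mathscr V$ has $\det\mathscr V|_\lambda=\prod q^{\mathsf a}\hbar^{-\mathsf l}$. Normalize $[\lambda]$ as the skyscraper class times $\prod\hbar^{\mathsf l}/(1-q^{\mathsf a}\hbar^{\mathsf l+1})$. By the Koszul formula,
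\[
(-\hbar)^{|\lambda|}\,\chi\bigl([\lambda]\otimes[\nu]\otimes\det\mathscr V\bigr)
=\delta_{\lambda\nu}\prod\frac{1-q^{\mathsf a+1}\hbar^{\mathsf l}}{1-q^{\mathsf a}\hbar^{\mathsf l+1}},
\]
and the right side is $\langle P_\lambda,P_\nu\rangle$ by \cite[VI, (6.19)]{M}.

\section{Sheaves of Rank $N$}\label{Sec:N}
Let $\mathcal M_{N,l}$ be the ADHM moduli space of framed sheaves of rank $N$ and charge $l$. Its fixed points are the tuples $\vec\lambda=(\lambda^{(1)},\dots,\lambda^{(N)})$ of partitions of total size $l$. Following \cite[\S4]{K}, assume $n>k$, split the variables of $X_{nN}$ into $N$ consecutive blocks $\zeta^{(r)}$ of length $n$, and specialize
\begin{equation}\label{eq:locusN}
a_{(r-1)n+i}=\mathrm a_r\,q^{\lambda^{(r)}_i}\hbar^{1-i},\qquad 1\le i\le n,\quad 1\le r\le N.
\end{equation}
Here $\mathrm a_1,\dots,\mathrm a_N$ are algebraically independent over $\F$. This is \eqref{eq:param} at $\lambda=c+\vec\lambda$, for a fixed vector $c$ which is constant on each block. We adjoin $\zeta^c$ and the $\mathrm a_r$ to the scalars.

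\begin{proposition}
The vertex function is regular at \eqref{eq:locusN}, and $[\vec\lambda]\mapsto\sV_{\mathbf q}(c+\vec\lambda)$ embeds $\bigoplus_{l\le k}K_{q,\hbar}(\mathcal M_{N,l})$ into $\cH_{nN}$. Moreover,
\begin{equation}\label{eq:tensor}
\zeta^{\vec\lambda}\cdot V_{nN}\big|_{z_n=z_{2n}=\dots=z_{(N-1)n}=0}=\prod_{r=1}^NP_{\lambda^{(r)}}(\zeta^{(r)}).
\end{equation}
\end{proposition}

\begin{proof}
The proof of Lemma \ref{Lem:Reg} applies, because a linear factor joining two different blocks cannot vanish. The eigenvalues $E_{nN}$ at distinct tuples are distinct, so the series are linearly independent by Theorem \ref{Th:Eigen}.

Setting $z_m=0$ in \eqref{eq:V} forces $d_{i,j}=0$ for $j\le m\le i$. The brackets $[a_{j'}/a_j]$ with $j'\le m<j$ then cancel for each $i$, and those with $j\le m<j'$ cancel telescopically in $i$. So the sum splits into the product of the vertex functions in $a_1,\dots,a_m$ and in the remaining weights. Now \eqref{eq:tensor} follows from Proposition \ref{Prop:Trunc}.
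\end{proof}

For $N>1$ the full series need not terminate. We therefore read the tensor product structure of \cite[\S4]{K} on the leading parts \eqref{eq:tensor}, which match the vertex classes with the basis $P_{\lambda^{(1)}}\otimes\dots\otimes P_{\lambda^{(N)}}$ of $\Lambda^{\otimes N}$. With the inner product and the stable limit taken in this sense, the embedding is isometric and persists as $n\to\infty$, as in Theorem \ref{Th:Main}.

\end{document}
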